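\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sharp $L^p$ well-posedness for dispersive systems]{Sharp $L^p$ well-posedness and estimates for nonlinear systems of dispersive PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity threshold for solving semilinear dispersive systems by iteration with data in $L^p$-based Sobolev spaces, $1<p\leq\infty$. We also show that the nonlinear solution loses no more derivatives than a free wave. For the focusing Schr\"odinger equation with an odd power in dimension at least two, and $p>2$, the answer is complete: the end-point is attained, arbitrarily small data below it blow up arbitrarily fast, and we find the exact order of the lifespan of small solutions. In particular the cubic equation is well posed for bounded data of H\"older--Zygmund regularity $n-1$, and in the plane it can be solved for all data of uniformly locally finite energy.
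\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem for semilinear systems of dispersive equations whose data lie in $L^p$-based Sobolev spaces. The class contains nonlinear Schr\"odinger equations and systems, as well as semilinear equations with the dispersion of gravity waves, of capillary waves or of the Airy equation. For $p>2$ the data may have infinite mass, and for $p=\infty$ they need not decay at all.

The propagators of these equations are unbounded on $L^p$ when $p\neq2$. A Picard iteration carried out in $L^p$-based Sobolev spaces therefore loses derivatives at every step. Two questions arise.
\begin{enumerate}[label=\textit{\roman*})]
\item How much regularity of the data is needed to solve the nonlinear problem?
\item How much of that regularity does the solution retain?
\end{enumerate}
Our main contributions are as follows.
\begin{itemize}
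\item On the side of nonlinear PDEs, we give sharp answers to both questions for non-degenerate homogeneous dispersion relations of any order, in the range \eqref{range} of degrees and dimensions.
\item On the side of Fourier analysis, we prove a weighted estimate for the interaction of one wave with a whole array of waves of lower frequency. Its gain is what allows us to reach the end-points, including the one without decay.
\end{itemize}

\subsection{Some earlier results on dispersive equations in $L^p$}

For $1<p<\infty$ let $H^{\sigma,p}=\jap{D}^{-\sigma}L^p(\R^n)$, and let $H^{\sigma,\infty}=\jap{D}^{-\sigma}\mathrm{bmo}$. Throughout the paper
\[
\beta=n\Big(\frac12-\frac1p\Big),\qquad \beta_+=\max(\beta,0).
\]

\begin{defn}
Let $s>0$. A real function $\varphi\in\mathcal C^\infty(\R^n\setminus\{0\})$ is a \emph{phase of order $s$} if $|\partial^\alpha\varphi(\xi)|\leq c_\alpha|\xi|^{s-|\alpha|}$ for all $\alpha$. It is \emph{non-degenerate} if, in addition, it is positively homogeneous of degree $s$ and $\det\nabla^2\varphi(\xi)\neq0$ for $\xi\neq0$.
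\end{defn}

Euler's identity $\nabla^2\varphi(\xi)\xi=(s-1)\nabla\varphi(\xi)$ shows that a non-degenerate phase has $s\neq1$ and $|\nabla\varphi(\xi)|\approx|\xi|^{s-1}$. The model is $|\xi|^s$ with $s\neq1$. For this phase, the work of Fefferman and Stein \cite{FS} and Miyachi \cite{Mi} shows that $e^{it\varphi(D)}$ maps $H^{\sigma,p}$ to $H^{\sigma-s|\beta|,p}$, and that the loss $s|\beta|$ is optimal.

For a symbol $\zeta$ on $\R^{nN}$ with $|\partial^\alpha\zeta(\Xi)|\leq C_\alpha\jap\Xi^{-|\alpha|}$, set
\[
T_\zeta(f_1,\dots,f_N)(x)=(2\pi)^{-nN}\int_{\R^{nN}}\zeta(\Xi)\prod_{j=1}^N\widehat{f_j}(\xi_j)e^{ix\cdot\xi_j}\dd\Xi .
\]
Thus $\zeta=1$ gives the pointwise product. Following Bernicot and Germain \cite{BG}, the interaction of free waves is modelled by the system
\begin{equation}\label{coupled}
\begin{cases}
i\partial_tu+\varphi_0(D)u=T_\zeta(v_1,\dots,v_N), & u(0)=0,\\
i\partial_tv_j+\varphi_j(D)v_j=0, & v_j(0)=f_j,\quad j=1,\dots,N.
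\end{cases}
\end{equation}
Bergfeldt, Rodr\'iguez-L\'opez, Rule and Staubach \cite{BRRS} studied \eqref{coupled} in the $L^p$ scale with the nonlinear problem in view, and their paper is our starting point. For homogeneous phases with $s\neq1$, they bound $u$ in a Sobolev space over $L^{p_0}$, where $1/p_0=\sum_{j\geq1}1/p_j$, with a loss of $sn\sum_{j=0}^N|1/p_j-1/2|$ derivatives. For three Schr\"odinger waves and large exponents this loss approaches $4n$, whereas that of a single wave approaches $n$. An estimate with such a loss cannot be iterated.

For nonlinear equations the closest results are the following.
\begin{enumerate}[label=\textit{\alph*})]
\item The modulation space $M^{\infty,1}$ is an algebra preserved by the Schr\"odinger group, see B\'enyi and Okoudjou \cite{BO}. This gives local solutions for H\"older data of order $\sigma>n$. Klaus \cite{Kl} recently obtained global solutions in $M^{\infty,1}(\R)$ for the defocusing cubic equation.
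\item Data with finite $p>2$ were treated by Dodson, Soffer and Spencer \cite{DSS} and Hyakuna \cite{Hy} for the cubic equation on the line, and by Schippa \cite{Sc} using decoupling and modulation spaces. For particular $n$, $N$ and $p$, results of this kind overlap with part (i) of Theorem \ref{thm:main}. For wave equations see Rozendaal and Schippa \cite{RoSc}.
\item Zhao \cite{Zh} proved local well-posedness for a class of dispersive equations in spaces of bounded functions, namely uniformly local Sobolev spaces adapted to the dispersion relation. This is close to the case $p=\infty$ of the last assertion of Theorem \ref{thm:main}.
\end{enumerate}

\subsection{Summary of the results}

We consider the fully coupled system
\begin{equation}\label{system}
i\partial_tu_k+\varphi_k(D)u_k=F_k(u),\qquad u_k(0)=f_k,\qquad k=1,\dots,d.
\end{equation}
Each $F_k(u)$ is a finite sum of terms $T_\zeta(w_1,\dots,w_N)$, where every $w_j$ is a component of $u$ or of $\bar u$. No sign condition, conservation law or non-resonance condition is imposed. The threshold turns out to be
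\[
\sigma_*=\frac np+s\beta_+-\frac{s}{N-1}.
\]
Let $\sigma_c=\frac n2-\frac s{N-1}$ be the $L^2$ scaling exponent. Then $\sigma_*=\sigma_c+(s-1)\beta$ for $p\geq2$, and $\sigma_*=\sigma_c+|\beta|$ for $p\leq2$. For $p>2$ the threshold exceeds the scaling exponent of $H^{\sigma,p}$ by $s\beta$.

\begin{thm}\label{thm:main}
Let $1<p\leq\infty$, let the phases be non-degenerate of order $s$, and let
\begin{equation}\label{range}
N\geq3,\qquad n(N-1)\geq\max(4,2s).
\end{equation}
Assume one of the following:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\sigma>\sigma_*$;
\item $\sigma=\sigma_*$, $s>1$ and $2<p<\infty$;
\item $\sigma=\sigma_*$, $p=\infty$, $n\geq2$, and each phase is a non-zero multiple of $|\xi|^2$.
\end{enumerate}
Then for every $A>0$ there is $T>0$ such that \eqref{system} has a solution on $[0,T]$ whenever $\|f\|_{H^{\sigma,p}}\leq A$. The solution is unique in a ball of the space $X^\sigma$ of Definition \ref{def:X}. The solutions $u,\tilde u$ with data $f,\tilde f$ satisfy
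\begin{equation}\label{miyachi}
\sup_{0\leq t\leq T}\|u(t)-\tilde u(t)\|_{H^{\sigma-s|\beta|,p}}\leq C_A\|f-\tilde f\|_{H^{\sigma,p}}.
\end{equation}
For $p\geq2$ the data space may be replaced by the larger Besov space $B^\sigma_{p,p}$.

If $\sigma>n/p+s\beta_+$, the same conclusions hold for arbitrary phases of order $s$ and all $n\geq1$, $N\geq2$.
\end{thm}

Thus Miyachi's estimate, with its exact loss, holds for the nonlinear flow. Below $n/p+s\beta_+$ free waves can focus and become unbounded, so no algebra property is available there. The next result shows that $\sigma_*$ is the threshold for every choice of non-degenerate phases.

\begin{thm}\label{thm:coupled}
Under the hypotheses of Theorem \ref{thm:main}, the solution of \eqref{coupled} satisfies
\begin{equation}\label{coupledest}
\sup_{0\leq t\leq1}\|u(t)\|_{H^{\sigma-s|\beta|,p}}\lesssim\prod_{j=1}^N\|f_j\|_{H^{\sigma,p}}.
\end{equation}
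If the phases are non-degenerate, $\zeta=1$, $1<p\leq\infty$ and $\sigma<\sigma_*$, then \eqref{coupledest} is false.
\end{thm}

In contrast to \cite{BRRS}, the loss here is independent of $N$. The target exponent is $p$, as iteration requires, rather than the H\"older exponent $p_0$.

The failure below $\sigma_*$ is not merely a failure of the iteration. Consider
\begin{equation}\label{nls}
i\partial_tu+\Delta u=-|u|^{N-1}u .
\end{equation}
Let $T_\sigma(A)$ be the infimum of the forward lifespans of the smooth (that is, $H^\infty$) solutions of \eqref{nls}, taken over all Schwartz data with $\|f\|_{H^{\sigma,p}}\leq A$.

\begin{thm}\label{thm:nls}
Let $n\geq2$, let $N\geq3$ be odd and let $2<p\leq\infty$, so that $\sigma_*=n-\frac np-\frac2{N-1}$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $\sigma<\sigma_*$, then $T_\sigma(A)=0$ for every $A>0$.
\item If $\sigma\geq\sigma_*$, then $T_\sigma(A)>0$ for every $A>0$, and $T_\sigma(A)\approx A^{-1/\beta}$ as $A\to0$.
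\end{enumerate}
\end{thm}

For the cubic equation and bounded data the threshold is therefore exactly $n-1$. In the plane this is the regularity of the energy.

\begin{cor}\label{cor:ul}
The cubic Schr\"odinger equation on $\R^2$, with either sign, has a local solution for every $f$ with $\|f\|_{H^1_{\mathrm{ul}}}:=\sup_x\|f\|_{H^1(B(x,1))}<\infty$. The time of existence depends only on this norm.
\end{cor}

\begin{rem}
For wave phases $(s=1)$, and outside the range \eqref{range}, we obtain only the last assertion of Theorem \ref{thm:main}, and we do not claim that it is sharp there. We do not address global existence.
\end{rem}

The proof rests on the following picture. In unit time a wave of frequency $\mu$ travels a distance $\mu^{s-1}$. We measure it in $L^2$ on cubes of that size and sum over the cubes in $\ell^p$. Such frequency-dependent cubes were used by Marzuola, Metcalfe and Tataru \cite{MMT} with $\ell^1$ summation, and in \cite{Zh} with $\ell^\infty$ summation. On each cube we use the space $V^2$ of Koch and Tataru \cite{KT}; see also \cite{HHK}.

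The main difficulty is that a fast wave crosses many cubes of a slower wave, and each of these may contain a focus. Proposition \ref{prop:key} shows that all the crossings together cost essentially no more than a single resonant interaction. They cost strictly less if $p<\infty$. In the Schr\"odinger case they cost strictly less even for $p=\infty$, because transversal dispersion prevents the fast wave from concentrating at many foci.

Section \ref{sec:prelim} introduces the function spaces, and Section \ref{sec:sharp} contains the counterexamples. The linear and weighted estimates are proved in Section \ref{sec:basic}, and the multilinear estimate in Section \ref{sec:multi}. Section \ref{sec:pde} completes the proofs of the theorems.

\section{Definitions and preliminaries}\label{sec:prelim}

We work on $I=[0,T]$ with $0<T\leq1$. Implicit constants never depend on $T$ or on the frequencies. We write $U(t)=U_\varphi(t)=e^{it\varphi(D)}$.

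The letters $\mu,\nu,\lambda$ range over $\{1,2,4,\dots\}$. The $P_\mu$ are inhomogeneous Littlewood--Paley projections with real radial symbols supported in $\mu/2\leq|\xi|\leq2\mu$, or in $|\xi|\leq2$ if $\mu=1$. A function \emph{has frequency $\mu$} if its spatial spectrum lies in $\mu/4\leq|\xi|\leq4\mu$, or in $|\xi|\leq4$ if $\mu=1$.

Recall from \cite{Tr,FJ} that $H^{\sigma,p}=F^\sigma_{p,2}$. This space is contained in $B^\sigma_{p,p}$ for $p\geq2$ and contains it for $p\leq2$. For $p=\infty$,
\begin{equation}\label{bmo}
\|f\|_{H^{\sigma,\infty}}\approx\|P_1f\|_\infty+\sup_B\Big(\frac1{|B|}\int_B\sum_{\mu\geq1/r}|\mu^\sigma P_\mu f|^2\Big)^{1/2},
\end{equation}
where $B$ runs over the cubes of side $r\leq1$.

For non-degenerate phases we need two classical consequences of stationary phase, see \cite[Chapters VIII and IX]{St}. If $\widehat g\in\mathcal C_c^\infty(\R^n\setminus\{0\})$ and $p\geq2$, then
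\begin{equation}\label{disp}
\|U(t)g\|_p\leq C_g|t|^{-\beta}.
\end{equation}
If $n(N-1)\geq4$ and $\widehat g$ is supported where $|\xi|\approx\Lambda$, then the Stein--Tomas--Strichartz estimate reads
\begin{equation}\label{strich}
\|U(t)g\|_{L^{N+1}(\R^{1+n})}\lesssim\Lambda^{\frac n2-\frac{n+s}{N+1}}\|g\|_2 .
\end{equation}

\begin{defn}
The space $\V=\V_\varphi$ consists of the right-continuous functions $v\colon I\to L^2$ for which
\[
\|v\|_\V=\sup_t\|v(t)\|_2+\sup_{t_0<t_1<\cdots}\Big(\sum_k\|U(-t_{k+1})v(t_{k+1})-U(-t_k)v(t_k)\|_2^2\Big)^{1/2}<\infty .
\]
\end{defn}

The following properties come from \cite{KT,HHK}. We include the short proof.

\begin{lem}\label{lem:V}
\emph{(i)} If $G\in L^1(I;L^2)$, then
\[
\Big\|\int_0^tU(t-r)G(r)\dd r\Big\|_\V\lesssim\sup_{\|v\|_\V\leq1}\Big|\int_I\int G\bar v\Big|\leq\|G\|_{L^1L^2}.
\]
\emph{(ii)} Let $v$ have frequency $\mu$, with $\|v\|_\V\leq1$, and let $m\geq1$ be an integer. Then $v=v'+v''$, where
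\[
|v'|^2\leq\sum_k|U(t)g_k|^2,\qquad \sum_k\|g_k\|_2^2\lesssim m^2,
\]
for finitely many $g_k$ of frequency $\mu$. Moreover, let $E$ be $L^\infty_tL^2_x$ or $L^r_{t,x}$ with $4\leq r\leq\infty$. If $\|U(t)g\|_E\leq C_E\|g\|_2$ for all $g$ of frequency $\mu$, then
\[
\|v\|_E+\|v'\|_E+2^{m/2}\|v''\|_E\lesssim C_E .
\]
\end{lem}

\begin{proof}
For (i), dualise the $\ell^2L^2$ norm of the increments. The resulting test function is $\sum_k1_{[t_k,t_{k+1})}U(t)g_k$ with $\sum\|g_k\|_2^2=1$, and its $\V$ norm is $O(1)$.

For (ii), stop each time that $U(-t)v(t)$ has moved by more than $2^{-j}$. This gives a step function with $O(4^j)$ steps which is uniformly within $2^{-j}$ of $U(-t)v(t)$. Taking successive differences, we get $v=\sum_{j\geq0}v_j$. Here $v_j$ consists of $O(4^j)$ free waves of norm $O(2^{-j})$, restricted to disjoint time intervals. In particular $\|v_j\|_E\lesssim2^{-j/2}C_E$. Put $v'=\sum_{j<m}v_j$, use $|v'|^2\leq m\sum_{j<m}|v_j|^2$, and discard the restrictions in time.
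\end{proof}

We now define the spatial scales. Set
\[
R_\mu=\max(1,T\mu^s),\qquad \ell_\mu=R_\mu/\mu,\qquad b_\mu=\mu^{-\beta}R_\mu^{\beta_+}.
\]
A \emph{$\mu$-grid} is a translate of the standard partition of $\R^n$ into cubes $q$ of side $\ell_\mu$. We write $x_q$ for the centre of $q$. Fix a real Schwartz function $\psi$ with $\psi\geq1$ on $[-1,1]^n$ and with spectrum in $|\xi|\leq1/4$. Put
\[
\psi_q(x)=\psi\Big(\frac{x-x_q}{\ell_\mu}\Big),\qquad \omega_q(x)=\Big\langle\frac{x-x_q}{\ell_\mu}\Big\rangle^{-n-1},\qquad |g|_\mu=\big\|(\|g\|_{L^2(q)})_q\big\|_{\ell^p}.
\]
The function $\psi_qP_\mu f$ has frequency $\mu$. The norm $|g|_\mu$ changes by at most a constant factor if the grid is translated, or if $\|g\|_{L^2(q)}$ is replaced by $\|\psi_qg\|_2$ or $\|\omega_qg\|_2$. In particular, convolution with an $L^1$ function is bounded in this norm.

\begin{defn}\label{def:X}
For a given phase $\varphi$, let
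\[
\|u\|_{X_\mu}=b_\mu^{-1}\sup_{\mu\text{-grids}}\big\|(\|\psi_qu\|_{\V})_q\big\|_{\ell^p},\qquad
\|u\|_{X^\sigma}=\big\|(\mu^\sigma\|P_\mu u\|_{X_\mu})_\mu\big\|_{\ell^p}.
\]
The Banach space $X^\sigma$ consists of the functions $u\colon I\to\mathscr S'$ of finite norm for which every $\psi_qP_\mu u$ is continuous in $L^2$. For a system, each component is measured with its own phase.
\end{defn}

These norms are invariant under spatial translations. Complex conjugation replaces the phase by $-\varphi(-\xi)$, which is a phase of the same kind.

\begin{lem}\label{lem:emb}
Let $\|f\|_*=\|(\mu^\sigma b_\mu^{-1}|P_\mu f|_\mu)_\mu\|_{\ell^p}$ and $L_T=\log(2/T)$. For $1<p\leq\infty$,
\[
L_T^{-1}\|f\|_{H^{\sigma-s|\beta|,p}}\lesssim\|f\|_*\lesssim L_T\|f\|_{H^{\sigma,p}}.
\]
For $p\geq2$ one also has $\|f\|_*\lesssim\|f\|_{B^\sigma_{p,p}}$.
\end{lem}

\begin{proof}
H\"older's inequality gives $|g|_\mu\leq b_\mu\|g\|_p$ for $p\geq2$, and $\|g\|_p\leq\mu^{s|\beta|}b_\mu^{-1}|g|_\mu$ for $p\leq2$. It remains to prove the first inequality for $p>2$ and the second for $p<2$.

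Let $p>2$, let $g_\mu$ have frequency $\mu$, and set $h_\mu=\mu^\beta|g_\mu|_\mu$. Note that $\mu^\beta\leq\mu^{s\beta}b_\mu^{-1}$. Bernstein's inequality gives
\begin{equation}\label{bern}
\|g_\mu\|_{L^r(q)}\lesssim\mu^{n(1/2-1/r)}\|\psi_qg_\mu\|_2,\qquad 2\leq r\leq\infty,
\end{equation}
so that $\|g_\mu\|_p\lesssim h_\mu$. If $p=\infty$, the mean of $|g_\mu|^2$ over a cube of side $r$ is at most $C((\mu r)^{-n}+R_\mu^{-n})h_\mu^2$. The first inequality then follows from \eqref{bmo}.

For $2<p<\infty$ we claim that
\begin{equation}\label{E}
\Big\|\sum_\mu|g_\mu|\Big\|_p\lesssim L_T\|h\|_{\ell^p}.
\end{equation}
(An end-point summation of this type appears in \cite{RS}.) The $O(L_T)$ terms with $T\mu^s<1$ are handled by the triangle inequality, so assume $\ell_\mu=T\mu^{s-1}$.

For $\mu\leq\lambda$, tile $\R^n$ by cubes $B$ of side $\ell=\max(\ell_\mu,\ell_\lambda)$. Let $h_\mu(B)$ be the $\ell^p$ norm of $\mu^\beta\|\psi_qg_\mu\|_2$ over the cubes $q$ meeting $B$. Let $1/p_\pm=1/p\mp\eps$ with $\eps>0$ small. By \eqref{bern} and H\"older's inequality for sums,
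\[
\|g_\mu\|_{L^{p_+}(B)}\lesssim\mu^{n\eps}h_\mu(B),\qquad
\|g_\lambda\|_{L^{p_-}(B)}\lesssim\lambda^{-n\eps}(\ell/\ell_\lambda)^{n\eps}h_\lambda(B).
\]
Summing over $B$ gives $\|g_\mu g_\lambda\|_{p/2}\lesssim(\mu/\lambda)^{n\eps\min(1,s)}h_\mu h_\lambda$. For an integer $k\geq p$, H\"older's inequality now yields, with some $\eps'>0$,
\[
\int\Big(\sum_\mu|g_\mu|\Big)^p\lesssim\sum_{\mu_1\leq\dots\leq\mu_k}\int\prod_{i=1}^k|g_{\mu_i}|^{p/k}
\lesssim\sum_{\mu_1\leq\dots\leq\mu_k}\Big(\frac{\mu_1}{\mu_k}\Big)^{\eps'}\sum_{i=1}^kh_{\mu_i}^p\lesssim\|h\|_{\ell^p}^p .
\]
This proves \eqref{E}, and hence the first inequality.

For $p<2$, the second inequality follows by duality from \eqref{E} with exponent $p'$. Here we use that $\beta$ changes sign when $p$ is replaced by $p'$, and that the kernels of $\mu^\sigma\jap D^{-\sigma}P_\mu$ are bounded in $L^1$.
\end{proof}

\section{On the sharpness of the threshold}\label{sec:sharp}

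For $p>2$ the examples are waves that focus at a prescribed time. This is the mechanism behind dispersive blow-up, see \cite{BPSS}.

\subsection{Interactions of free waves}\label{sec:sharp1}
We prove the second assertion of Theorem \ref{thm:coupled}. Let $g\neq0$ be a Schwartz function with spectrum in $|\xi-e_1|\leq1/10$, and let
\[
G=\int_{-\eps}^0U_{\varphi_0}(-r)\prod_{j=1}^NU_{\varphi_j}(r)g\dd r .
\]
Since $G/\eps\to g^N$ as $\eps\to0$, we can fix $\eps\in(0,1/2)$ with $G\neq0$. Write
\[
g_\lambda=g(\lambda\,\cdot),\qquad G_\lambda=G(\lambda\,\cdot),\qquad \theta=\eps\lambda^{-s},\qquad e=\sigma-n/p-s\beta_+.
\]
All the functions below have spectrum in $|\xi|\approx\lambda$. For such functions the $H^{\sigma,p}$ norm is comparable to $\lambda^\sigma$ times the $L^p$ norm, and $U(\pm\theta)$ is uniformly bounded on $L^p$.

If $p\geq2$, take $f_j=U_{\varphi_j}(-1)g_\lambda$. Then $\|f_j\|_{H^{\sigma,p}}\lesssim\lambda^e$ by \eqref{disp}. On the other hand,
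\[
u(1)-U_{\varphi_0}(\theta)u(1-\theta)=-i\lambda^{-s}G_\lambda ,
\]
and the $H^{\sigma-s\beta,p}$ norm of this function is comparable to $\lambda^{e-s}$.

If $p<2$, let $u$ and $\tilde u$ correspond to the data $f_j=g_\lambda$ and $\tilde f_j=U_{\varphi_j}(-\theta)g_\lambda$. These data have norm $O(\lambda^e)$, and
\[
\tilde u(\tfrac12+\theta)-u(\tfrac12)=-i\lambda^{-s}U_{\varphi_0}(\tfrac12)G_\lambda .
\]
By \eqref{disp} for $p'$ and the inequality $\|h\|_2^2\leq\|h\|_p\|h\|_{p'}$, the $H^{\sigma-s|\beta|,p}$ norm of this function is at least $c\lambda^{e-s}$.

In both cases \eqref{coupledest} forces $e-s\leq Ne$, which means $\sigma\geq\sigma_*$.

\subsection{Blow-up for the Schr\"odinger equation}\label{sec:sharp2}
We prove Theorem \ref{thm:nls}(i) and the upper bound in (ii). Fix $0\neq\phi\in\mathcal C_c^\infty$ and consider
\[
f_R(x)=BR^{-n+\frac2{N-1}}e^{-i|x|^2/4}\phi(x/R).
\]
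We claim that there is a constant $B$ such that, for all large $R$, the solution of \eqref{nls} with data $f_R$ has lifespan at most one.

Suppose the solution is smooth on $[0,1)$. It is then a Schwartz function of $x$, and we may define $w$ by the pseudoconformal transformation
\[
u(t,x)=\frac{BR^{-n+\frac2{N-1}}}{(1-t)^{n/2}}\,e^{-\frac{i|x|^2}{4(1-t)}}\,w\Big(\frac1{R^2(1-t)},\frac x{R(1-t)}\Big).
\]
Put $k=n(N-1)/2-2\geq0$ and $m(\tau)=B^{N-1}\tau^k$. Then
\[
i\partial_\tau w+\Delta w=-m(\tau)|w|^{N-1}w\quad\text{for }R^{-2}\leq\tau<\infty,\qquad w(R^{-2})=\phi .
\]
Choose $B^{N-1}=\eta\tau_1^{-k-1}$, with $\eta$ and $\tau_1$ small, and let $R^{-2}<\tau_1$. Since $\int_0^{\tau_1}m\leq\eta$, Duhamel's formula in the algebra $H^{n+1}$ gives $\|w(\tau_1)-\phi\|_{H^{n+1}}\lesssim\eta+\tau_1$. Also $m(\tau_1)=\eta/\tau_1$. If we fix first $\eta$ and then $\tau_1$ small enough, the energy
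\[
\mathcal H(\tau)=\frac12\|\nabla w\|_2^2-\frac{m(\tau)}{N+1}\|w\|_{N+1}^{N+1}
\]
is therefore negative at $\tau_1$. It is non-increasing because $m$ is non-decreasing. Glassey's virial identity \cite{Gl} gives, for $\tau\geq\tau_1$,
\[
\frac{\mathrm d^2}{\mathrm d\tau^2}\int|y|^2|w|^2\dd y=8\|\nabla w\|_2^2-\frac{4n(N-1)}{N+1}m(\tau)\|w\|_{N+1}^{N+1}\leq16\,\mathcal H(\tau_1)<0 .
\]
This is impossible on an infinite interval, and the claim follows.

By scaling, the data $f_{R,\rho}=\rho^{-1/(N-1)}f_R(\rho^{-1/2}\,\cdot)$ have lifespan at most $\rho$. Since $\|\partial^\alpha f_R\|_p\lesssim R^{|\alpha|-\sigma_*}$, we have $\|f_{R,\rho}\|_{H^{\sigma,p}}\leq C_\rho R^{\sigma-\sigma_*}$ for $\sigma>0$. As $\sigma_*>0$, letting $R\to\infty$ with $\rho$ fixed proves (i).

For $\rho=R^2$, every derivative of $f_{R,\rho}$ has $L^p$ norm $O(\rho^{-\beta})$. Hence $T_\sigma(A)\lesssim A^{-1/\beta}$ for small $A$ and every $\sigma$.

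\section{Basic linear and weighted estimates}\label{sec:basic}

Forcing terms will be measured by
\[
\|G\|_{Y_\mu}=b_\mu^{-1}\Big\|\Big(\sup_v\int_{I\times q}|G||v|\Big)_q\Big\|_{\ell^p}.
\]
Here $q$ runs over a $\mu$-grid, and $v$ over the functions of frequency $\mu$ with $\|v\|_\V\leq1$. Different grids give equivalent quantities.

\begin{lem}\label{lem:lin}
Let $\varphi$ be a phase of order $s$, $P_\mu f\in L^p$ and $G\in L^\infty(I;L^p)$. Then the function $u=U(t)P_\mu f-i\int_0^tU(t-r)P_\mu G(r)\dd r$ satisfies
\[
\|u\|_{X_\mu}\lesssim b_\mu^{-1}|P_\mu f|_\mu+\|G\|_{Y_\mu}.
\]
\end{lem}

\begin{proof}
On functions of frequency $\mu$, the operator $\varphi(D)$ is convolution with a kernel $k$. For $\mu>1$ we can take $|k(x)|\leq C_M\mu^{s+n}\jap{\mu x}^{-M}$ for all $M$. For $\mu=1$, a dyadic decomposition at the origin gives $k\in L^1$. In particular $u$ is bounded in $L^p$ and band-limited, so $\sup_t|u(t)|_\mu<\infty$. We have
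\[
(i\partial_t+\varphi(D))(\psi_qu)=\psi_qP_\mu G+\mathcal E_q,\qquad \mathcal E_q=k*(\psi_qu)-\psi_q(k*u).
\]
For $\mu>1$, the bound
\[
|\psi_q(y)-\psi_q(x)|\lesssim\ell_\mu^{-1}|x-y|\jap{\mu(x-y)}^{n+1}\omega_q(y)
\]
gives $\|\mathcal E_q\|_2\lesssim\mu^{s-1}\ell_\mu^{-1}\|\omega_qu\|_2$. Therefore
\begin{equation}\label{comm}
\big\|(\|\mathcal E_q(t)\|_2)_q\big\|_{\ell^p}\lesssim T^{-1}|u(t)|_\mu .
\end{equation}
For $\mu=1$, \eqref{comm} follows by estimating the two terms of $\mathcal E_q$ separately.

Let $y_q$ be the $\V$ norm of the Duhamel integral of $\psi_qP_\mu G$. When applying Lemma \ref{lem:V}(i), we may take test functions of frequency $\mu$. Write $P_\mu G$ as an average of translates of $G$, and move each translation onto $\psi_qv$. A translate of a test function is again a test function, and $|\psi_q(x+y)|\lesssim\jap{\mu y}^{n+1}\omega_q(x)$. Hence
\[
y_q\lesssim\sum_{q'}\omega_q(x_{q'})\sup_v\int_{I\times q'}|G||v|,\qquad\text{and so}\qquad\|y\|_{\ell^p}\lesssim b_\mu\|G\|_{Y_\mu}.
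\]
By \eqref{comm} and Gronwall's inequality, $\sup_t|u(t)|_\mu\lesssim|P_\mu f|_\mu+\|y\|_{\ell^p}$. Finally,
\[
\|\psi_qu\|_\V\lesssim\|\psi_qP_\mu f\|_2+y_q+\|\mathcal E_q\|_{L^1L^2},
\]
and we conclude by taking the $\ell^p$ norm and using \eqref{comm} again.
\end{proof}

We come to the central estimate. Set
\[
K=K(\mu,\lambda)=\max(1,\ell_\lambda/\ell_\mu).
\]
This is roughly the number of cubes of a $\mu$-grid that a wave of frequency $\lambda$ crosses during $I$. For $\mu\leq\lambda$ one has $K\leq(\lambda/\mu)^{(s-1)_+}$.

\begin{prop}\label{prop:key}
Let $\varphi,\varphi'$ be non-degenerate phases of order $s$, and assume \eqref{range}. Let $\mu\lesssim\lambda$, and let $q$ run over a family of $O(K^n)$ cubes of a $\mu$-grid. Suppose that $w_q$ has frequency $\mu$ with $\|w_q\|_{\V_\varphi}\leq e_q$, and that $v$ has frequency $\lambda$ with $\|v\|_{\V_{\varphi'}}\leq1$. Then
\begin{equation}\label{key}
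S:=\sum_q\int_{I\times q}|w_q|^{N-1}|v|^2\lesssim\frac T{R_\mu}\big(\kappa\,\mu^{n/2}\|e\|_{\ell^r}\big)^{N-1}
\end{equation}
in each of the following cases, for some $\delta>0$:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $r=\infty$ and $\kappa=\log^2(2R_\mu)$;
\item $s>1$, $2\leq r<\infty$ and $\kappa=K^{-\delta}$;
\item $n\geq2$, both phases are multiples of $|\xi|^2$, $r=\infty$ and $\kappa=\min(K,R_\mu)^{-\delta}$.
\end{enumerate}
For arbitrary phases and $N\geq2$, \eqref{key} holds with $r=\infty$ and $\kappa=R_\mu^{1/(N-1)}$.
\end{prop}

\begin{proof}
The last assertion is immediate from Bernstein's inequality $\|w_q\|_\infty\lesssim\mu^{n/2}e_q$.

For the others, normalise $\|e\|_{\ell^r}=1$. Rescale space by $\mu$ and time by $\mu^s$, preserving $L^2$ norms. Put
\[
R=R_\mu,\qquad \tau=\min(1,T\mu^s),\qquad \Lambda=\lambda/\mu.
\]
The cubes now have side $R$, and $I=[0,\tau R]$. The spectrum of $w_q$ lies in $|\xi|\leq4$, and also in $|\xi|\geq1/4$ if $R>1$. We must show that $S\lesssim\tau\kappa^{N-1}$.

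By Lemma \ref{lem:V}(ii) we have two crude bounds:
\begin{equation}\label{crude}
S\lesssim\tau R,\qquad\text{and}\qquad S\lesssim\Lambda^C\quad\text{if $R>1$ and $\lambda>1$}.
\end{equation}
The first uses $w_q\in L^\infty_{t,x}$ and $v\in L^\infty_tL^2_x$. The second uses H\"older's inequality and \eqref{strich} on each of the $O(K^n)$ cubes.

These bounds suffice if $\Lambda\lesssim1$, and also if $R=1$ and $K\lesssim1$. We may thus assume that $\Lambda\gg1$, and that either
\[
s>1\ \text{ and }\ K\gg1,\qquad\text{or}\qquad s<1,\ R>1\ \text{ and }\ K=1.
\]
In both cases the relative speed $c=\max(1,\Lambda^{s-1})$ equals $K/\tau$.

\medskip
\noindent\textbf{Step 1: free waves.} Let
\[
W(t,x)=\sum_q\psi_q(x)^2\sum_k|U_\varphi(t)f_{q,k}(x)|^2,\qquad \sum_k\|f_{q,k}\|_2^2\leq e_q^2,
\]
where the $f_{q,k}$ have the same spectral localisation as $w_q$. Let $z=U_{\varphi'}(t)g$, where $\|g\|_2=1$ and $g$ has spectrum in $|\xi|\approx\Lambda$. We use the bilinear estimate (compare \cite{Bo})
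\begin{equation}\label{bil}
\|U_\varphi(t)f\cdot U_{\varphi'}(t)g\|_{L^2(\R^{1+n})}^2\lesssim c^{-1}\|f\|_2^2\|g\|_2^2 .
\end{equation}
By Plancherel's theorem and the Cauchy--Schwarz inequality, \eqref{bil} reduces to the uniform bound
\[
\int_{\operatorname{supp}\widehat f}\delta_0\big(\rho-\varphi(\eta)-\varphi'(\xi-\eta)\big)\dd\eta\lesssim c^{-1},\qquad \rho\in\R,\quad|\xi|\approx\Lambda.
\]
To check it, cover the support of $\widehat f$ by $O(1)$ small balls. On each ball, the derivative of $\varphi(\eta)+\varphi'(\xi-\eta)$ in a suitable fixed direction has modulus $\gtrsim c$. Indeed $\nabla\varphi'$ dominates if $s>1$, and $\nabla\varphi$ dominates if $s<1$. From \eqref{bil} we get
\begin{equation}\label{B1}
\int_I\int W|z|^2\lesssim\tau K^{-1}\|e\|_{\ell^2}^2 .
\end{equation}

Next, let $J\subset\R$ be any interval of length $R/c$. Let $\psi_J(t)$ be the one-dimensional analogue of $\psi_q$, and put $z_q=\psi_J\psi_qz$. Since $|\nabla\varphi'|\lesssim c$, the temporal frequency of $z_q$ differs from $\varphi'(\xi)$ by $O(c/R)$. Consequently
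\[
z_q=\int_{|\rho|\lesssim c/R}e^{it\rho}U_{\varphi'}(t)g_\rho\dd\rho,\qquad \int\|g_\rho\|_2^2\dd\rho\approx\|z_q\|_{L^2_{t,x}}^2 .
\]
By \eqref{bil} and the Cauchy--Schwarz inequality in $\rho$,
\[
\|U_\varphi(t)f\cdot z_q\|_{L^2_{t,x}}^2\lesssim R^{-1}\|f\|_2^2\|z_q\|_{L^2_{t,x}}^2.
\]
Since $\sum_q\|z_q\|_{L^2_{t,x}}^2\lesssim R/c$, we obtain
\begin{equation}\label{B2}
\int_J\int W|z|^2\lesssim\tau K^{-1}\|e\|_{\ell^\infty}^2 .
\end{equation}
The interval $I$ is covered by $O(K)$ such intervals. This proves the case $r=\infty$ of
\begin{equation}\label{B3}
\int_I\int W|z|^2\lesssim\tau K^{-2/r},\qquad 2\leq r\leq\infty .
\end{equation}
For $r<\infty$, apply \eqref{B2} to the cubes with $e_q\leq K^{-1/r}$. Apply \eqref{B1} to the remaining cubes, for which $\sum e_q^2\leq K^{1-2/r}$.

\medskip
\noindent\textbf{Step 2: a gain without decay.} In case (c) we claim that
\begin{equation}\label{B4}
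\int_I\int W|z|^2\lesssim\tau\,(K^{-1}+R^{-1/2}).
\end{equation}
By \eqref{B3} we may assume $R>1$. Then $\tau=1$ and $c=\Lambda=K$.

The weight $\psi_I^2W$ is non-negative, and its space-time spectrum lies in a fixed ball. Split $z$ into free waves whose space-time spectra lie in unit cubes. In the integral $\iint\psi_I^2W|z|^2$, each piece interacts with $O(1)$ others. By the Cauchy--Schwarz inequality and the decay of $\psi_I$, it is enough to prove \eqref{B4} for one piece, on an arbitrary interval $I'$ of length $R$.

On the spectrum of such a piece, $|\xi-\xi^0|+\big||\xi|^2-|\xi^0|^2\big|\lesssim1$ for some $\xi^0$ with $|\xi^0|\approx K$. Choose orthonormal coordinates $(\xi_1,\xi')$ with $\xi^0$ on the first axis. The spectrum then lies in the box
\[
|\xi_1-\xi^0_1|\lesssim1/K,\qquad |\xi'|\lesssim1.
\]
Let $\chi$ be a product bump function adapted to this box and equal to one on it. Define
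\[
\mathcal Ag=1_{I'}W^{1/2}U_{\varphi'}(t)\chi(D)g .
\]
We need to bound $\mathcal{AA}^*$ on $L^2_{t,x}$. Its kernel is $W^{1/2}(t,x)H(t-t',x-y)W^{1/2}(t',y)$, where $H(t,\cdot)$ is the kernel of $U_{\varphi'}(t)\chi(D)^2$.

Divide $I'$ into intervals of length $R/K$. By \eqref{B2}, the blocks of $\mathcal{AA}^*$ that belong to equal or adjacent intervals add up to an operator of norm $O(1/K)$. By Schur's test with test function $W^{1/2}$, the norm of the remaining part is at most
\begin{equation}\label{schur}
\sup_{t_0,x_0}\int_{R/K\leq|t|\leq R}\int|H(t,x)|\,W(t_0+t,x_0+x)\dd x\dd t .
\end{equation}
Let $V=-\partial_1\varphi'(\xi^0)$, so that $|V|\approx K$, and put $h=x_1-Vt$. The kernel $H$ is a product of one-dimensional Schr\"odinger kernels. For $|t|\approx D\lesssim R$, and with $\rho=\jap{D/K^2}$, stationary phase gives
\[
|H(t,x)|\lesssim\frac{1}{K\rho^{1/2}}\Big\langle\frac h{K\rho}\Big\rangle^{-2}\cdot\jap D^{-1/2}\Big\langle\frac{x'}R\Big\rangle^{-n}.
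\]
The factor $\jap D^{-1/2}$ comes from the variables $x'$, and this is where $n\geq2$ is used.

On $|\eta|\leq4$, the substitution $\eta_1\mapsto\eta_1+\varphi(\eta)/V$ is injective and has Jacobian comparable to one. Plancherel's theorem therefore gives, for every $t_1$,
\[
\int_{\R^n}\big|(U_\varphi(t_1+x_1/V)f)(x)\big|^2\dd x\lesssim\|f\|_2^2 .
\]
Hence $\int_BW(t_1+x_1/V,x)\dd x\lesssim1$ for every cube $B$ of side $R$.

In \eqref{schur} we pass to the variables $(h,x)$, with $\mathrm dt\dd x=|V|^{-1}\mathrm dh\dd x$. For fixed $h$ and $|t|\approx D$, the variable $x_1$ lies in an interval of length $O(KD)$, and $KD\gtrsim R$. The region $|t|\approx D$ thus contributes at most a constant times
\[
\frac1K\cdot\rho^{1/2}\jap D^{-1/2}\cdot\frac{KD}R\lesssim\frac{D^{1/2}}R+\frac D{KR}.
\]
Summing over dyadic $D\lesssim R$ proves \eqref{B4}.

\medskip
\noindent\textbf{Step 3: passage to $\V$.} In cases (a), (b) and (c) respectively, put
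\[
Z=R,\ \ K,\ \ \min(K,R)\qquad\text{and}\qquad \kappa_0=1,\ \ Z^{-2/r},\ \ Z^{-1/2}.
\]
In each case the better of the bounds \eqref{crude} is $O(\tau Z^C)$. Here we use that $K=\Lambda^{s-1}$ when $s>1$ and $R>1$.

Split $w_q$ and $v$ as in Lemma \ref{lem:V}(ii). Then
\[
S\lesssim\sum_q\int_{I\times q}|w_q|^{N-3}\big(|w_q'|^2|v'|^2+|w_q''|^2|v'|^2+|w_q|^2|v''|^2\big).
\]
Since $\|w_q\|_\infty\lesssim1$, the first term is $O(m^4\tau\kappa_0)$ by \eqref{B3} or \eqref{B4}. The other two are $O(2^{-m}\tau Z^C)$, by the argument that gave \eqref{crude}. Taking $m$ to be a large multiple of $\log(2Z)$ gives $S\lesssim\tau\kappa_0\log^4(2Z)$. This proves (a), (b) and (c).
\end{proof}

\section{Boundedness of the multilinear operators}\label{sec:multi}

Let $u_j\in X^\sigma$ be measured with the phase $\varphi_j$, and consider
\[
\mathcal D(u_1,\dots,u_N)(t)=\int_0^tU_{\varphi_0}(t-r)T_\zeta(u_1(r),\dots,u_N(r))\dd r ,
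\]
measured with the phase $\varphi_0$. For rough functions we define $P_\nu\mathcal D$ by decomposing each $u_j$ dyadically. The proof below shows that the resulting series converges absolutely in $X_\nu$.

\begin{prop}\label{prop:multi}
Under any of the sets of hypotheses in Theorem \ref{thm:main}, there is $\eps>0$ such that, for every $\sigma'\geq\sigma$,
\[
\|\mathcal D(u_1,\dots,u_N)\|_{X^{\sigma'}}\leq C_{\sigma'}T^\eps\sum_{j=1}^N\|u_j\|_{X^{\sigma'}}\prod_{k\neq j}\|u_k\|_{X^\sigma}.
\]
\end{prop}

The rest of this section is the proof.

\subsection{Frequency decomposition}
Consider $P_\nu T_\zeta(P_{\mu_1}u_1,\dots,P_{\mu_N}u_N)$. By symmetry we assume $\lambda:=\mu_1\geq\mu_2\geq\dots\geq\mu_N$. On the relevant set of frequencies $\jap\Xi\approx\lambda$, so $\zeta$ agrees there with the Fourier transform of a function whose $L^1(\R^{nN})$ norm is $O(1)$. Thus $T_\zeta$ acts as an average of products of translates. By translation invariance and Lemma \ref{lem:lin}, it suffices to estimate $\|G\|_{Y_\nu}$, where
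\[
G=\prod_{j=1}^NP_{\mu_j}u_j .
\]
Moreover $P_\nu G=0$ unless either $\nu\approx\lambda$, or $\nu\ll\lambda\approx\mu_2$. We write $d_j=\|P_{\mu_j}u_j\|_{X_{\mu_j}}$.

\subsection{The low-frequency factors}
Put
\[
a_\mu=\mu^{n/2}b_\mu(T/R_\mu)^{1/(N-1)},\qquad
\kappa(\mu,\lambda)=\begin{cases}\log^2(2R_\mu)&\text{in case (i)},\\ \min(K(\mu,\lambda),R_\mu)^{-\delta}&\text{in cases (ii), (iii)},\\ R_\mu^{1/(N-1)}&\text{for arbitrary phases},\end{cases}
\]
where $\delta>0$ is small. In every case \eqref{key} holds with this $\kappa$ and with $r=\max(p,p')$. We claim that, for some $\eps>0$,
\begin{equation}\label{sum}
\sum_{\mu\leq\lambda}\kappa(\mu,\lambda)\,a_\mu\,\mu^{-\sigma}\lesssim T^\eps .
\end{equation}
Let $\theta=T\mu^s$ and $\gamma=\beta_++(\sigma-\sigma_*)/s$. The number $\gamma$ is positive in all cases, and
\[
a_\mu\mu^{-\sigma}=\begin{cases}\theta^{1/(N-1)}\mu^{-s\gamma},&\theta\leq1,\\ T^\gamma\theta^{-(\sigma-\sigma_*)/s},&\theta>1.\end{cases}
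\]
Take $0<\eps<\min(\gamma,1/(N-1))$. For $\theta\leq1$ we have $\kappa\lesssim1$, and the terms of \eqref{sum} are $O(T^\eps\mu^{-s(\gamma-\eps)})$.

For $\theta>1$ we need $\sum\kappa\,\theta^{-(\sigma-\sigma_*)/s}\lesssim1$. This is clear in case (i). In cases (ii) and (iii) it follows from $\kappa\leq\theta^{-\delta}+(\mu/\lambda)^{(s-1)\delta}$. For arbitrary phases it holds because $(\sigma-\sigma_*)/s>1/(N-1)$. This proves \eqref{sum}.

Let $Q$ be a cube of a $\lambda$-grid. We shall use H\"older's inequality in the form
\begin{equation}\label{holder}
\int_{I\times Q}|v_1v_2|\prod_{j=1}^{N-1}|z_j|\leq\prod_{i=1}^2\prod_{j=1}^{N-1}\Big(\int_{I\times Q}|z_j|^{N-1}|v_i|^2\Big)^{\frac1{2(N-1)}},
\end{equation}
where $v_1$ and $v_2$ have frequencies comparable to $\lambda$. The cube $Q$ meets $O(K^n)$ cubes of a $\mu$-grid, so Proposition \ref{prop:key} applies to each integral on the right. For a factor $P_{\mu_j}u_j$ among the $z$'s, we take $w_q=\psi_qP_{\mu_j}u_j$. Such a factor then contributes at most a constant times
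\[
M_j:=\kappa(\mu_j,\lambda)\,a_{\mu_j}d_j .
\]
By \eqref{sum},
\begin{equation}\label{sumM}
\sum_{\mu_j\leq\lambda}M_j\lesssim T^\eps\|u_j\|_{X^\sigma}.
\end{equation}
For $\mu_j\approx\lambda$, we have $|P_{\mu_j}u_j|\leq\sum_q|\psi_qP_{\mu_j}u_j|$ on $Q$, where the sum is over the $O(1)$ cubes of a $\mu_j$-grid that meet $Q$. Let $c_{j,Q}$ be the sum of the $\V$ norms of these functions. Then $\|c_j\|_{\ell^p}\lesssim b_\lambda d_j$.

\subsection{The output frequency is comparable to $\lambda$}
Let $v$ be a test function in the definition of $Y_\nu$. Apply \eqref{holder} with $v$ and the localised pieces of $P_{\mu_1}u_1$ in the roles of $v_1,v_2$. This gives
\[
\int_{I\times Q}|G||v|\lesssim c_{1,Q}\prod_{j\geq2}M_j .
\]
Since $\ell_\nu\approx\ell_\lambda$ and $b_\nu\approx b_\lambda$, it follows that
\begin{equation}\label{case1}
\nu^\sigma\|G\|_{Y_\nu}\lesssim\lambda^\sigma d_1\prod_{j\geq2}M_j .
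\end{equation}

\subsection{The output frequency is much smaller than $\lambda$}
Now $\mu_2\approx\lambda$. By duality in $\ell^p$, the quantity $b_\nu\|G\|_{Y_\nu}$ is the supremum of $\iint|G||w|$ over the functions $w=\sum_q1_qv_q$. Here $q$ runs over a $\nu$-grid, $v_q$ has frequency $\nu$, $\|v_q\|_\V\leq e_q$, and $\|e\|_{\ell^{p'}}=1$.

Let $E_Q$ be the $\ell^{p'}$ norm of $e_q$ over the cubes $q$ meeting $Q$. Apply \eqref{holder}, this time with $w$ among the low-frequency factors. Since $p'\leq r$,
\begin{equation}\label{locQ}
\int_{I\times Q}|G||w|\lesssim c_{1,Q}\,c_{2,Q}\,E_Q\;\kappa(\nu,\lambda)\frac{a_\nu}{b_\nu}\prod_{j\geq3}M_j .
\end{equation}
We claim that
\begin{equation}\label{Qsum}
\sum_Qc_{1,Q}c_{2,Q}E_Q\lesssim\max(1,\ell_\nu/\ell_\lambda)^{2\beta_+}\|c_1\|_{\ell^p}\|c_2\|_{\ell^p}.
\end{equation}
For $p\leq2$ this follows from $E_Q\leq1$ and the Cauchy--Schwarz inequality. For $p>2$ we need to bound $\|E\|_{\ell^t}$, where $1/t=1-2/p$; note that $t\geq p'$. If $\ell_\nu\leq\ell_\lambda$, each $q$ meets $O(1)$ cubes $Q$, and so $\|E\|_{\ell^t}\lesssim1$. Otherwise each $Q$ meets $O(1)$ cubes $q$, and each $q$ meets $O((\ell_\nu/\ell_\lambda)^n)$ cubes $Q$. Then $\|E\|_{\ell^t}\lesssim(\ell_\nu/\ell_\lambda)^{n/t}$. Since $n/t=2\beta$, \eqref{Qsum} follows.

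Combining \eqref{locQ} and \eqref{Qsum}, we obtain
\begin{equation}\label{pre2}
\|G\|_{Y_\nu}\lesssim\Gamma\,\kappa(\nu,\lambda)a_\nu\,d_1d_2\prod_{j\geq3}M_j,\qquad
\Gamma=\begin{cases}K(\nu,\lambda)^{2\beta},&p>2,\\(\lambda/\nu)^{2|\beta|},&p\leq2.\end{cases}
\end{equation}
We now check that $\Gamma$ may be replaced by $(\lambda/\nu)^{2\sigma-\eps'}$ for some $\eps'>0$.

Under \eqref{range} we have $\sigma_c\geq0$. If $s<1$ and $p>2$, we also have
\[
\sigma_*=(1-s)\frac np+s\Big(\frac n2-\frac1{N-1}\Big)>0.
\]
Hence $\sigma_*\geq(s-1)_+\beta$ for $p>2$, and $\sigma_*\geq|\beta|$ for $p\leq2$. This settles case (i). The case of arbitrary phases follows in the same way from $\sigma>n/p+s\beta_+$.

In cases (ii) and (iii) we have $s>1$ and $p'<2$. We can therefore estimate the factor $w$ by Proposition \ref{prop:key}(b) with $r=2$. If $\delta$ was chosen small enough, this replaces $\kappa(\nu,\lambda)$ in \eqref{locQ} by $K^{-2\delta}\leq K^{-\delta}\kappa(\nu,\lambda)$. So $\Gamma$ improves to
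\[
K^{2\beta-\delta}\leq(\lambda/\nu)^{2\sigma_*-(s-1)\delta},
\]
as required. In all cases \eqref{pre2} and \eqref{sum} now give
\begin{equation}\label{case2}
\nu^\sigma\|G\|_{Y_\nu}\lesssim T^\eps\Big(\frac\nu\lambda\Big)^{\eps'}(\lambda^\sigma d_1)(\lambda^\sigma d_2)\prod_{j\geq3}M_j .
\end{equation}

\subsection{Summation}
Multiply \eqref{case1} and \eqref{case2} by $\nu^{\sigma'-\sigma}\lesssim\lambda^{\sigma'-\sigma}$, and sum over $\mu_2,\dots,\mu_N$ using \eqref{sumM}. The terms in which $u_1$ has the highest frequency contribute to $\nu^{\sigma'}\|P_\nu\mathcal D\|_{X_\nu}$ at most a constant times
\[
T^\eps\prod_{j\geq2}\|u_j\|_{X^\sigma}\sum_{\lambda\gtrsim\nu}\Big(\frac\nu\lambda\Big)^{\eps'}\lambda^{\sigma'}\|P_\lambda u_1\|_{X_\lambda}.
\]
Young's inequality in $\ell^p$ completes the proof of Proposition \ref{prop:multi}.\qed

\section{Well-posedness for systems of dispersive PDEs}\label{sec:pde}

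Lemmas \ref{lem:emb} and \ref{lem:lin} give
\begin{equation}\label{inout}
\|U(t)f\|_{X^\sigma}\leq C_0L_T\|f\|_{H^{\sigma,p}},\qquad
\sup_{t\in I}\|u(t)\|_{H^{\sigma-s|\beta|,p}}\leq C_0L_T\|u\|_{X^\sigma}.
\end{equation}
For $p\geq2$, the first inequality also holds with $B^\sigma_{p,p}$ in place of $H^{\sigma,p}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write \eqref{system} in the form
\[
u_k=U_{\varphi_k}(t)f_k-i\int_0^tU_{\varphi_k}(t-r)F_k(u(r))\dd r .
\]
By Proposition \ref{prop:multi} and multilinearity, the right-hand side is a contraction on the ball of radius $2C_0L_TA$ in $X^\sigma$, provided that
\begin{equation}\label{small}
T^\eps(L_TA)^{N-1}\leq c_0
\end{equation}
for a suitable constant $c_0>0$. For any $A$, this holds when $T$ is small. The fixed point depends on $U(t)f\in X^\sigma$ in a Lipschitz way, so \eqref{inout} gives \eqref{miyachi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupled}]
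Estimate \eqref{coupledest} follows from Proposition \ref{prop:multi} and \eqref{inout} with $T=1$. Its failure below $\sigma_*$ was shown in Subsection \ref{sec:sharp1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nls}]
In view of Subsection \ref{sec:sharp2}, only the lower bounds remain. It is enough to prove them for Schwartz data with $\|f\|_{B^{\sigma_*}_{p,p}}\leq A$. Case (ii) or (iii) of Theorem \ref{thm:main} applies.

Fix $\sigma'$ so large that $X^{\sigma'}\subset L^\infty(I\times\R^n)$. After decreasing $c_0$, condition \eqref{small} and Proposition \ref{prop:multi} show that the Picard iterates satisfy
\[
\|u^{(m+1)}\|_{X^{\sigma'}}\leq\|U(t)f\|_{X^{\sigma'}}+\tfrac12\|u^{(m)}\|_{X^{\sigma'}}.
\]
They are therefore uniformly bounded on $I\times\R^n$. The inequality
\[
\||u|^{N-1}u\|_{H^k}\lesssim\|u\|_\infty^{N-1}\|u\|_{H^k}
\]
and Gronwall's argument then show that they are bounded in every $H^k$ and converge in $L^2$. Hence the smooth solution exists on $[0,T]$ whenever \eqref{small} holds. In particular $T_\sigma(A)>0$, and the lifespan is at least one when $A$ is small.

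For $\rho\geq1$, consider the rescaled data $f^\rho=\rho^{1/(N-1)}f(\rho^{1/2}\,\cdot)$. Since $\sigma_*>0$,
\[
\|f^\rho\|_{B^{\sigma_*}_{p,p}}\lesssim\rho^{\frac1{N-1}+\frac12(\sigma_*-\frac np)}A=\rho^\beta A .
\]
If $\rho^\beta A$ is small, then $f^\rho$ has lifespan at least one, so $f$ has lifespan at least $\rho$. Thus $T_\sigma(A)\gtrsim A^{-1/\beta}$ for small $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ul}]
Take $n=s=2$, $N=3$, $p=\infty$, $\sigma=\sigma_*=1$ and $T=1$. Then $\ell_\mu=b_\mu=\mu$. A cube of side $\mu$ is a union of $\mu^2$ unit squares, so
\[
\|f\|_*=\sup_\mu|P_\mu f|_\mu\lesssim\sup_\mu\,\mu\sup_x\|P_\mu f\|_{L^2(B(x,1))}\lesssim\|f\|_{H^1_{\mathrm{ul}}}.
\]
Lemma \ref{lem:lin} and Proposition \ref{prop:multi} thus give a solution on $[0,1]$ when $\|f\|_{H^1_{\mathrm{ul}}}$ is small. For general $f$ and $\rho\leq1$, the local embedding $H^1\subset L^4$ gives
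\[
\|\rho f(\rho\,\cdot)\|_{H^1_{\mathrm{ul}}}\lesssim\rho^{1/2}\|f\|_{H^1_{\mathrm{ul}}}.
\]
Choosing $\rho$ small and scaling back, we obtain a solution on $[0,\rho^2]$.
\end{proof}

\end{document}
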